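\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{microtype}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\kkk}{\mathtt{k}}
\newcommand{\aaa}{\mathtt{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\llam}{\underline{\lambda}}
\newcommand{\ulam}{\overline{\lambda}}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diml}{dim_L}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

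\begin{document}

\title[Birkhoff and Lyapunov spectra via random insertions]{Birkhoff and Lyapunov spectra on planar self-affine sets via random insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of B\'ar\'any, Jordan, K\"aenm\"aki, and Rams for the Birkhoff and Lyapunov spectra of strongly irreducible planar self-affine sets. Dominated subsystems are replaced by one estimate on inserting a word into a random word. An example shows that their continuity statement for the Lyapunov spectrum has to exclude at most two boundary points.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sigma$ be the left shift on $\Sigma=\{1,\ldots,N\}^\N$ and let $\Phi\colon\Sigma\to\R^M$ be continuous. Multifractal analysis sorts the points of $\Sigma$ by their Birkhoff averages and asks for the size of the level sets
$$
  E_\Phi(\alpha)=\Bigl\{\iii\in\Sigma:\lim_{n\to\infty}\tfrac1n\sum_{k=0}^{n-1}\Phi(\sigma^k\iii)=\alpha\Bigr\}.
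$$
If $\Sigma$ codes the attractor of an iterated function system through a map $\pi$, then the function $\alpha\mapsto\dimh(\pi E_\Phi(\alpha))$ is called the Birkhoff spectrum. Sorting the points by their Lyapunov exponents gives the Lyapunov spectrum.

For conformal systems, the Birkhoff spectrum was determined by Barreira and Saussol \cite{BarreiraSaussol}, Feng, Lau, and Wu \cite{FengLauWu}, and Olsen \cite{Olsen}. In the affine case, Barral and Mensi \cite{BarralMensi} and Reeve \cite{Reeve} treated carpets, and K\"aenm\"aki and Reeve \cite{KaenmakiReeve} treated typical translations. B\'ar\'any, Jordan, K\"aenm\"aki, and Rams \cite{BJKR} found both spectra for strongly irreducible planar systems with the strong open set condition. Their geometric input, which is also ours, is the dimension formula of B\'ar\'any, Hochman, and Rapaport \cite{BHR} for Bernoulli measures. The problem is then to put Bernoulli measures of large Lyapunov dimension on a given level set.

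The natural attempt is to take an invariant measure and concatenate independent copies of its words of length $n$. This nearly preserves entropy and Birkhoff averages. It gives no such control of the Lyapunov exponents, because the norm of a product can be far smaller than the product of the norms. In \cite{BJKR}, every word receives a prefix and a suffix, tailored so that all the resulting matrices preserve a common multicone. The spectra are computed for these dominated subsystems by thermodynamic formalism and then transferred to the full system. Dominated subsystems also underlie the approximation theorems of Morris and Shmerkin \cite{MorrisShmerkin} and Morris and Sert \cite{MorrisSert}, and the recent extension of the Lyapunov spectrum formula to higher dimensions by B\'ar\'any and Mohammadpour \cite{BaranyMohammadpour}.

The purpose of this paper is to show that no tailoring is needed. We insert the word at a random position of a random word of bounded length. Cancellation then occurs only with small probability, and when it does occur, its cost is at most linear in $n$. This repairs the natural attempt, and both spectra follow from one argument about a finite-dimensional convex set.

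The results are stated in Section~\ref{sec:main}. Section~\ref{sec:insert} contains the insertion estimate, Section~\ref{sec:upper} the upper bound, and Section~\ref{sec:lower} the lower bound. Section~\ref{sec:boundary} deals with the boundary and completes the proofs.

\section{Main results}\label{sec:main}

\subsection{Notation}

Let $\Sigma_n$ be the set of words of length $n$ and $\Sigma_*$ the set of all finite words. We write $|\iii|$ for the length of a word, $\iii|_n$ for its first $n$ letters, $[\iii]$ for its cylinder, and $\iii^\infty$ for its periodic extension. The invariant and the ergodic probability measures are denoted by $\MM_\sigma(\Sigma)$ and $\EE_\sigma(\Sigma)$, and $S_n\Phi=\sum_{k=0}^{n-1}\Phi\circ\sigma^k$. The interior of a set $Q$ is $Q^o$.

Fix an \emph{affine IFS} $f_i(x)=A_ix+v_i$, $i\in\{1,\ldots,N\}$, where $A_i\in GL_2(\R)$ and $\|A_i\|<1$. For $\iii=i_1\cdots i_n$, put $f_\iii=f_{i_1}\circ\cdots\circ f_{i_n}$ and $A_\iii=A_{i_1}\cdots A_{i_n}$. The coding map is $\pi(\iii)=\lim_{n\to\infty}f_{\iii|_n}(0)$ and the self-affine set is $X=\pi(\Sigma)$. The \emph{strong open set condition (SOSC)} asks for an open set $U$ meeting $X$ whose images $f_i(U)$ are pairwise disjoint subsets of $U$. After intersecting with a large ball, $U$ is bounded. The matrices are \emph{strongly irreducible} if no non-empty finite set of lines through the origin is invariant under all of them. The \emph{normalized matrices} are $|\det A_i|^{-1/2}A_i$.

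For $\iii\in\Sigma_*$, write
$$
  \lambda(\iii)=(\lambda_1(\iii),\lambda_2(\iii))=(-\log\|A_\iii\|,\log\|A_\iii^{-1}\|),
$$
so that $\lambda_1(\iii)+\lambda_2(\iii)=-\log|\det A_\iii|$. Let
$$
  E_\chi(\alpha)=\{\iii\in\Sigma:\lim_{n\to\infty}\tfrac1n\lambda(\iii|_n)=\alpha\},
$$
and let $\PP(\chi)$ and $\PP(\Phi)$ consist of those $\alpha$ for which $E_\chi(\alpha)$, respectively $E_\Phi(\alpha)$, is non-empty.

The entropy of a probability vector is $H(p)=-\sum_\iii p_\iii\log p_\iii$. For $\mu\in\MM_\sigma(\Sigma)$, let $\mu|_n=(\mu([\iii]))_{\iii\in\Sigma_n}$. The \emph{entropy}, \emph{Lyapunov exponents}, and \emph{Lyapunov dimension} of $\mu$ are
\begin{gather*}
  h(\mu)=\lim_{n\to\infty}\tfrac1nH(\mu|_n),\qquad
  \chi(\mu)=(\chi_1(\mu),\chi_2(\mu))=\lim_{n\to\infty}\tfrac1n\sum_{\iii\in\Sigma_n}\mu([\iii])\lambda(\iii),\\
  \diml(\mu)=\min\biggl\{\frac{h(\mu)}{\chi_1(\mu)},1+\frac{h(\mu)-\chi_1(\mu)}{\chi_2(\mu)}\biggr\}.
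\end{gather*}
For $q\in\R^2$, put $\psi^q(\iii)=e^{-\langle q,\lambda(\iii)\rangle}$. The \emph{singular value function} is $\fii^s=\psi^{s'(s)}$, where
$$
  s'(s)=\begin{cases}
    (s,0), &\text{if }0\le s<1,\\
    (1,s-1), &\text{if }1\le s<2,\\
    (s/2,s/2), &\text{if }s\ge2.
  \end{cases}
$$
For continuous $g\colon\Sigma\to\R$ and $q\in\R^2$, the \emph{pressures} are
\begin{align*}
  P(\log\fii^s+g)&=\lim_{n\to\infty}\tfrac1n\log\sum_{\iii\in\Sigma_n}\fii^s(\iii)\sup_{[\iii]}e^{S_ng},\\
  P(\log\psi^q)&=\lim_{n\to\infty}\tfrac1n\log\sum_{\iii\in\Sigma_n}\psi^q(\iii).
\end{align*}
Finally, the \emph{topological entropy} $\htop(E)$ of $E\subset\Sigma$ is the infimum of those $t>0$ for which $E$ has covers by cylinders $[\iii]$ with $\sum e^{-t|\iii|}$ arbitrarily small. By Bowen \cite{Bowen}, $\htop(E)\ge h(\mu)$ whenever $\mu\in\EE_\sigma(\Sigma)$ and $\mu(E)=1$.

\subsection{Main theorems}

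Throughout the paper, we assume that the affine IFS satisfies the SOSC, that its matrices are strongly irreducible, and that the group generated by the normalized matrices is not relatively compact. These are the assumptions of \cite[Theorems 2.1 and 2.2]{BJKR}.

\begin{theorem}[Birkhoff spectrum]\label{thm:birkhoff}
Let $\Phi\colon\Sigma\to\R^M$ be continuous. The set $\PP(\Phi)$ is compact and convex. For every $\alpha\in\PP(\Phi)^o$,
\begin{align*}
  \dimh(\pi E_\Phi(\alpha))&=\sup\{\diml(\mu):\mu\in\MM_\sigma(\Sigma),\ \textstyle\int\Phi\dd\mu=\alpha\}\\
  &=\sup\{\diml(\mu):\mu\in\EE_\sigma(\Sigma),\ \textstyle\int\Phi\dd\mu=\alpha\}\\
  &=\sup\{s\ge0:\inf_{q\in\R^M}P(\log\fii^s+\langle q,\Phi-\alpha\rangle)\ge0\},
\end{align*}
and this value depends continuously on $\alpha\in\PP(\Phi)^o$.
\end{theorem}

\begin{theorem}[Lyapunov spectrum]\label{thm:lyapunov}
The set $\PP(\chi)$ is compact and convex. For every $\alpha=(\alpha_1,\alpha_2)\in\PP(\chi)^o$,
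\begin{align*}
  \dimh(\pi E_\chi(\alpha))&=\sup\{\diml(\mu):\mu\in\MM_\sigma(\Sigma),\ \chi(\mu)=\alpha\}\\
  &=\sup\{\diml(\mu):\mu\in\EE_\sigma(\Sigma),\ \chi(\mu)=\alpha\}\\
  &=\sup\{s\ge0:\inf_{q\in\R^2}\{P(\log\psi^{s'(s)-q})-\langle q,\alpha\rangle\}\ge0\}\\
  &=\min\biggl\{\frac{\htop(E_\chi(\alpha))}{\alpha_1},1+\frac{\htop(E_\chi(\alpha))-\alpha_1}{\alpha_2}\biggr\}.
\end{align*}
For every $\alpha$ in the possibly empty or degenerate segment $\Delta=\{\alpha\in\PP(\chi):\alpha_1=\alpha_2\}$,
$$
  \dimh(\pi E_\chi(\alpha))=\lim_{\eps\downarrow0}\sup\{\diml(\mu):\mu\in\MM_\sigma(\Sigma),\ |\chi(\mu)-\alpha|\le\eps\}.
$$
The function $\alpha\mapsto\dimh(\pi E_\chi(\alpha))$ on $\PP(\chi)^o\cup\Delta$ is continuous except possibly at the endpoints of $\Delta$. At the endpoints, it is upper semicontinuous and continuous along $\Delta$.
\end{theorem}

These statements differ from those of \cite{BJKR} in one respect: there, continuity is asserted also at the endpoints of $\Delta$. That assertion is false.

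\begin{proposition}\label{prop:example}
There is an affine IFS satisfying our assumptions for which the function $\alpha\mapsto\dimh(\pi E_\chi(\alpha))$ on $\PP(\chi)^o\cup\Delta$ is discontinuous at an endpoint of $\Delta$.
\end{proposition}

\subsection{Further discussion}

Apart from the theorem of \cite{BHR}, recalled as Theorem~\ref{thm:BHR}, we use only classical tools: the Birkhoff, Kingman, and Shannon--McMillan--Breiman theorems, Bowen's inequality above, the mass distribution principle, convex duality, and Brouwer's fixed point theorem. We need no invariant cones, no equilibrium states, and no subadditive variational principle.

Several ingredients are borrowed. The first half of the proof of Lemma~\ref{lem:key} is Furstenberg's argument \cite{Furstenberg} that stationary measures have no atoms. Deterministic connecting words of bounded length go back to Abels, Margulis, and Soifer \cite{AMS} and Feng \cite{Feng}. Lemma~\ref{lem:cont} is a case of the continuity theorem of Furstenberg and Kifer \cite{FurstenbergKifer} and Hennion \cite{Hennion}; we prove it since it takes only a few lines. Attaining an exact average by a topological argument is an idea of \cite[Proposition 4.3]{BJKR}, where degree theory is applied to the gradient of a pressure function. The covering in Proposition~\ref{prop:upper} is the standard one of \cite{Falconer,BJKR}, and concatenations like that of Proposition~\ref{prop:concat} appear in \cite{FanFengWu} and \cite[Section 7]{BJKR}. For compactness, convexity, and ergodic realization of Lyapunov vectors in greater generality, see Breuillard and Sert \cite{BreuillardSert}, and for the variational principle for $\psi^q$, see Mohammadpour \cite{Mohammadpour}.

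In \cite{BJKR}, continuity on $\Delta$ is deduced from the concavity of the entropy spectrum. This works inside a flat piece of the boundary, but not at its ends. Wolf \cite{Wolf} exhibited the same phenomenon for vector-valued Birkhoff averages, and Proposition~\ref{prop:example} is a matrix counterpart of his example.

\section{Random insertions}\label{sec:insert}

We first note that the iterated system $(f_\iii)_{\iii\in\Sigma_n}$ inherits our assumptions. The set $U$ still serves for the SOSC. If a finite set $Y$ of lines is invariant under $(A_\iii)_{\iii\in\Sigma_n}$, then $\bigcup_{|\jjj|<n}A_\jjj Y$ is invariant under every $A_i$. If the normalized products of length divisible by $n$ are bounded, then so are all normalized products, and their closure is a compact subsemigroup of a group, hence a compact group.

We let matrices act on row vectors from the right, and fix $C>0$ such that $e^{-C}|u|\le|uA_i|\le|u|$ for all $u$ and $i$. A probability vector is \emph{positive} if all its entries are.

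Let $\beta$ be a positive probability vector on $\{1,\ldots,N\}$ and let $k\in\N$. Choose a word $\jjj=j_1\cdots j_k$ with independent letters of law $\beta$ and, independently, a uniformly distributed position $\ell\in\{1,\ldots,k\}$. The \emph{random insertion} of $\iii\in\Sigma_*$ is
$$
  \iii^*=j_1\cdots j_\ell\,\iii\,j_{\ell+1}\cdots j_k.
$$
The letters before $\iii$ scatter the incoming direction. Those after $\iii$ only keep the length fixed.

\begin{lemma}\label{lem:key}
For every positive $\beta$ and every $\eps>0$, there exist $k\in\N$ and $0<\kappa<1$ such that
$$
  \Prob\bigl(|uA_{\iii^*}|<\kappa\|A_\iii\|\bigr)\le\eps
$$
for all $\iii\in\Sigma_*$ and all unit row vectors $u$.
\end{lemma}

\begin{proof}
We claim that there is $k$ such that
\begin{equation}\label{eq:angle}
  \Prob\bigl(|uA_{\jjj|_\ell}v|<\tfrac1k|uA_{\jjj|_\ell}|\bigr)\le\eps
\end{equation}
for all unit row vectors $u$ and unit column vectors $v$. Suppose that for every $k$ some pair $u^{(k)},v^{(k)}$ violates \eqref{eq:angle}, and let $\eta_k$ be the law of the line spanned by $u^{(k)}A_{\jjj|_\ell}$. Along a subsequence, $v^{(k)}\to v$ and $\eta_k\to\eta$ weakly. Every closed neighborhood of the line $v^\perp$ eventually has $\eta_k$-measure at least $\eps$, so $v^\perp$ is an atom of $\eta$. Multiplying by one more random matrix shifts the range of $\ell$ by one, and thus changes $\eta_k$ by at most $2/k$ in total variation. Hence $\eta$ is stationary, and in particular
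$$
  \eta(\{V\})=\sum_{i=1}^N\beta_i\,\eta(\{VA_i^{-1}\})
$$
for every line $V$. It follows that every $A_i$ permutes the finitely many atoms of maximal mass. The orthogonal complements of these lines contradict strong irreducibility, and the claim is proved.

Given $\iii$, choose unit column vectors $v$ and $w$ with $A_\iii w=\|A_\iii\|v$. Outside the event in \eqref{eq:angle},
$$
  |uA_{\iii^*}|\ge e^{-C(k-\ell)}|uA_{\jjj|_\ell}A_\iii w|=e^{-C(k-\ell)}|uA_{\jjj|_\ell}v|\,\|A_\iii\|\ge\tfrac1ke^{-Ck}\|A_\iii\|,
$$
so we may take $\kappa=e^{-Ck}/k$.
\end{proof}

Let $p$ be a probability vector on $\Sigma_n$. Concatenating independent words of law $p$ gives the \emph{$n$-step Bernoulli measure} $p^\N$ on $\Sigma$. Its average
$$
  \nu_p=\tfrac1n\sum_{r=0}^{n-1}p^\N\circ\sigma^{-r}
$$
belongs to $\EE_\sigma(\Sigma)$. We have $nh(\nu_p)=H(p)$ and $n\int\Phi\dd\nu_p=\int S_n\Phi\dd p^\N$, and $n\chi(\nu_p)$ is the pair of exponents of $p^\N$ for the iterated system.

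Let $p^*$ be the law of $\iii^*\in\Sigma_{n+k}$ when $\iii$ has law $p$ and is independent of $(\jjj,\ell)$. The map $p\mapsto p^*$ is linear and takes positive vectors to positive vectors. Define
$$
  \llam(p)=\sum_{\iii\in\Sigma_n}p_\iii\lambda_1(\iii),\qquad
  \ulam(p)=\max_{|u|=1}\sum_{\iii\in\Sigma_n}p_\iii(-\log|uA_\iii|).
$$
Both are continuous functions of $p$.

\begin{lemma}\label{lem:sandwich}
Every probability vector $p$ on $\Sigma_n$ satisfies
\begin{equation}\label{eq:sandwich}
  \llam(p)\le n\chi_1(\nu_p)\le\ulam(p).
\end{equation}
For every positive $\beta$ and every $\eps>0$, there exists $k$ such that
\begin{equation}\label{eq:close}
  \ulam(p^*)\le\llam(p)+\eps n
\end{equation}
for all large $n$ and all probability vectors $p$ on $\Sigma_n$.
\end{lemma}

\begin{proof}
Let $\iii_1,\iii_2,\ldots$ be independent with law $p$. Fix a unit row vector $u_0$ and let $u_t$ be the normalization of $u_0A_{\iii_1\cdots\iii_t}$. Then
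$$
  \sum_{t=1}^r\lambda_1(\iii_t)\le\lambda_1(\iii_1\cdots\iii_r)\le-\log|u_0A_{\iii_1\cdots\iii_r}|=-\sum_{t=1}^r\log|u_{t-1}A_{\iii_t}|.
$$
As $u_{t-1}$ is independent of $\iii_t$, taking expectations, dividing by $r$, and letting $r\to\infty$ gives \eqref{eq:sandwich}.

Now apply Lemma~\ref{lem:key} with $\eps/(2C)$ in place of $\eps$. On the exceptional event, we still have $-\log|uA_{\iii^*}|\le C(n+k)$. So, for each $\iii\in\Sigma_n$ and each unit vector $u$, the expectation of $-\log|uA_{\iii^*}|$ is at most $\lambda_1(\iii)-\log\kappa+\eps(n+k)/2$. Averaging over $\iii$ gives \eqref{eq:close}.
\end{proof}

We now collect all the relevant quantities in one vector; for Theorem~\ref{thm:lyapunov}, take $\Phi=0$. For $\iii\in\Sigma_n$, put $F(\iii)=(\lambda(\iii),S_n\Phi(\iii^\infty))$. For $\mu\in\MM_\sigma(\Sigma)$ and a probability vector $p$ on $\Sigma_n$, put
$$
  z(\mu)=\Bigl(h(\mu),\chi(\mu),\int\Phi\dd\mu\Bigr),\qquad
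  z(p)=\tfrac1n\Bigl(H(p),\sum_{\iii\in\Sigma_n}p_\iii F(\iii)\Bigr).
$$
Since $\Phi$ is uniformly continuous,
\begin{equation}\label{eq:variation}
  S_n\Phi=S_n\Phi(\iii^\infty)+o(n)\quad\text{on }[\iii],\text{ uniformly in }\iii\in\Sigma_n.
\end{equation}
Therefore $z(\mu|_n)\to z(\mu)$ as $n\to\infty$.

\begin{lemma}\label{lem:cont}
For every $n$, the map $p\mapsto z(\nu_p)$ is continuous on the positive probability vectors on $\Sigma_n$.
\end{lemma}

\begin{proof}
This is clear for the entropy, the integral of $\Phi$, and $\chi_1+\chi_2$, which is the integral of $\iii\mapsto-\log|\det A_{\iii|_1}|$. For $\chi_1$, we pass to the iterated system and assume that $n=1$. Fix a positive $\beta$ and $\eps>0$, take $k$ from Lemma~\ref{lem:sandwich}, and let $r$ be large. Applying \eqref{eq:sandwich} to the product vectors $p^r$ and $p^{r+k}$ gives
$$
  \tfrac1r\llam(p^r)\le\chi_1(\nu_p)\le\tfrac1r\ulam(p^{r+k}).
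$$
Both bounds are continuous in $p$. Since $(\beta^r)^*=\beta^{r+k}$, they differ by at most $\eps$ at $p=\beta$, by \eqref{eq:close}. As $\eps$ is arbitrary, $\chi_1(\nu_p)$ is continuous at $\beta$.
\end{proof}

From now on, $\beta$ is the uniform vector.

\begin{proposition}\label{prop:approx}
For every $\eps>0$, there exists $k$ such that
$$
  |z(\nu_{p^*})-z(p)|\le\eps
$$
for all large $n$ and all probability vectors $p$ on $\Sigma_n$.
\end{proposition}

\begin{proof}
Take $k$ from Lemma~\ref{lem:sandwich} for $\eps/2$. Since $\|A_{\iii^*}\|\le\|A_\iii\|$,
$$
  \llam(p)\le\llam(p^*)\le(n+k)\chi_1(\nu_{p^*})\le\ulam(p^*)\le\llam(p)+\eps n/2.
$$
Given $(\jjj,\ell)$, the words $\iii$ and $\iii^*$ determine each other, so $|H(p^*)-H(p)|\le\log(kN^k)$. Passing from $\iii$ to $\iii^*$ changes $\lambda_1+\lambda_2$ by at most $2Ck$, and by \eqref{eq:variation}, $S_{n+k}\Phi=S_n\Phi(\iii^\infty)+o(n)$ on $[\iii^*]$. Thus, uniformly in $p$, the error is at most $\eps/2+o(1)$ in each of the two exponents and $o(1)$ in the other coordinates.
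\end{proof}

\section{Upper bound}\label{sec:upper}

The map $\mu\mapsto z(\mu)$ is bounded and affine, so
$$
  K=\overline{\{z(\mu):\mu\in\MM_\sigma(\Sigma)\}}\subset\R\times\R^2\times\R^M
$$
is compact and convex. We write its points as $z=(h,x,y)$ and note that $0<x_1\le x_2$. By Proposition~\ref{prop:approx},
\begin{equation}\label{eq:nearK}
  \lim_{n\to\infty}\sup_p\dist(z(p),K)=0,
\end{equation}
where $p$ ranges over the probability vectors on $\Sigma_n$.

Recall the elementary identity
\begin{equation}\label{eq:gibbs}
  \log\sum_\iii e^{a_\iii}=\max_p\Bigl(H(p)+\sum_\iii p_\iii a_\iii\Bigr).
\end{equation}
Comparing areas in the SOSC gives $\sum_i|\det A_i|\le1$. So, by \eqref{eq:gibbs}, $h(\mu)\le H(\mu|_1)\le\chi_1(\mu)+\chi_2(\mu)$, and hence $h\le x_1+x_2$ on $K$. It follows that the continuous function $\diml(z)=\min\{h/x_1,1+(h-x_1)/x_2\}$ on $K$ takes values in $[0,2]$ and satisfies
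\begin{equation}\label{eq:diml}
  \diml(z)\ge s\quad\Longleftrightarrow\quad h-\langle s'(s),x\rangle\ge0
\end{equation}
for all $s\ge0$.

We treat the two theorems together. For Theorem~\ref{thm:birkhoff}, let
$$
  L(x,y)=y,\qquad E(\alpha)=E_\Phi(\alpha),\qquad P_\alpha(s,q)=P(\log\fii^s+\langle q,\Phi-\alpha\rangle),
$$
and for Theorem~\ref{thm:lyapunov}, let
$$
  L(x,y)=x,\qquad E(\alpha)=E_\chi(\alpha),\qquad P_\alpha(s,q)=P(\log\psi^{s'(s)-q})-\langle q,\alpha\rangle.
$$
In both cases, by \eqref{eq:variation}, $E(\alpha)=\{\iii\in\Sigma:\tfrac1nLF(\iii|_n)\to\alpha\}$ and
\begin{equation}\label{eq:pressure}
  P_\alpha(s,q)=\lim_{n\to\infty}\tfrac1n\log\sum_{\iii\in\Sigma_n}\fii^s(\iii)e^{\langle q,LF(\iii)-n\alpha\rangle}.
\end{equation}
Let $\R^m$ be the target of $L$ and write $Lz=L(x,y)$. For $\alpha\in LK$, put $K_\alpha=\{z\in K:Lz=\alpha\}$ and
$$
  D(\alpha)=\max_{z\in K_\alpha}\diml(z),\qquad R_s(\alpha)=\max_{z\in K_\alpha}\bigl(h-\langle s'(s),x\rangle\bigr).
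$$
We will show that all the expressions for the spectra in the main theorems equal $D(\alpha)$.

\begin{lemma}\label{lem:duality}
If $\alpha\in LK$ and $s\ge0$, then $\inf_{q\in\R^m}P_\alpha(s,q)=R_s(\alpha)$. Consequently,
$$
  D(\alpha)=\sup\{s\ge0:\inf_{q\in\R^m}P_\alpha(s,q)\ge0\}.
$$
\end{lemma}

\begin{proof}
Consider the affine function $G(z)=h-\langle s'(s),x\rangle+\langle q,Lz-\alpha\rangle$. By \eqref{eq:gibbs}, the $n$th term of the sequence in \eqref{eq:pressure} is the maximum of $G(z(p))$ over the probability vectors on $\Sigma_n$. Its upper limit is at most $\max_KG$ by \eqref{eq:nearK}, and its lower limit is at least $\max_KG$ since $z(\mu|_n)\to z(\mu)$ for every $\mu$. Hence
$$
  P_\alpha(s,q)=\max_KG=\max_{b\in LK}\bigl(R_s(b)+\langle q,b\rangle\bigr)-\langle q,\alpha\rangle.
$$
As a function of $\alpha$, this is the least affine majorant of $R_s$ with gradient $-q$. Since $K$ is convex and compact, $R_s$ is concave and upper semicontinuous on $LK$, and so it is the infimum of its affine majorants; see \cite[Theorem 12.1]{Rockafellar}. This proves the first claim, and the second follows from \eqref{eq:diml}.
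\end{proof}

\begin{proposition}\label{prop:upper}
If $\alpha\in LK$, then $\htop(E(\alpha))\le R_0(\alpha)$ and $\dimh(\pi E(\alpha))\le D(\alpha)$.
\end{proposition}

\begin{proof}
Let $s\ge0$ and $t>R_s(\alpha)$. By Lemma~\ref{lem:duality}, there are $q$ and $\delta>0$ with $P_\alpha(s,q)<t-2\delta$. Put $\Gamma_n=\{\iii\in\Sigma_n:\langle q,LF(\iii)-n\alpha\rangle\ge-\delta n\}$. By \eqref{eq:pressure},
$$
  \sum_{\iii\in\Gamma_n}\fii^s(\iii)e^{-tn}\le e^{-\delta n}
$$
for all large $n$. For every $r$, the cylinders of the words in $\bigcup_{n\ge r}\Gamma_n$ cover $E(\alpha)$. So $E(\alpha)$ has covers with $\sum\fii^s(\iii)e^{-t|\iii|}$ arbitrarily small, and the choice $s=0$ gives the first claim.

For the second, we may assume that $D(\alpha)<2$. If $D(\alpha)<s<2$, then $R_s(\alpha)<0$ by \eqref{eq:diml}, and we can take $t=0$. The set $\pi[\iii]=f_\iii(X)$ lies in a rectangle with sides $O(e^{-\lambda_1(\iii)})$ and $O(e^{-\lambda_2(\iii)})$. Covering it by one square if $s<1$, and by squares of the shorter side if $s\ge1$, shows that its $s$-dimensional Hausdorff content is $O(\fii^s(\iii))$. Hence $\pi E(\alpha)$ has zero $s$-dimensional content.
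\end{proof}

\section{Lower bound}\label{sec:lower}

The measures of Proposition~\ref{prop:approx} have approximately the right averages. Since they form a continuous family, one of them has exactly the right average.

\begin{proposition}\label{prop:exact}
Let $\alpha\in(LK)^o$, $z\in K_\alpha$, and $\eps>0$. Then there is a positive probability vector $p$ on some $\Sigma_n$ such that $Lz(\nu_p)=\alpha$ and $|z(\nu_p)-z|<2\eps$.
\end{proposition}

\begin{proof}
Choose $z_0,\ldots,z_m\in K$ such that $Lz_0,\ldots,Lz_m$ span a simplex with $\alpha$ in its interior. Contracting these points towards $z$, we can arrange that $|z_j-z|<\eps$ for all $j$. Both properties survive small perturbations. So we may assume that $z_j=z(\mu_j)$ with $\mu_j\in\MM_\sigma(\Sigma)$ and, after mixing in a little of the uniform Bernoulli measure, that each $\mu_j$ has full support.

Let $B$ be a closed ball in the simplex with center $\alpha$ and radius $0<\rho<\eps$. For $b\in B$ with barycentric coordinates $t_j(b)$, put $\mu^b=\sum_jt_j(b)\mu_j$. Then
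$$
  Lz(\mu^b)=b\qquad\text{and}\qquad|z(\mu^b)-z|<\eps.
$$
The convergence $z(\mu^b|_n)\to z(\mu^b)$ is uniform in $b$, because $H(\mu^b|_n)$ is within $\log(m+1)$ of $\sum_jt_j(b)H(\mu_j|_n)$ and the other coordinates are linear. By Proposition~\ref{prop:approx}, we can thus fix $k$ and $n$ so that the positive vectors $p(b)=(\mu^b|_n)^*$ satisfy
$$
  |z(\nu_{p(b)})-z(\mu^b)|\le\rho
$$
for all $b\in B$. The map $b\mapsto\alpha+b-Lz(\nu_{p(b)})$ therefore takes $B$ into itself, and it is continuous by Lemma~\ref{lem:cont}. By Brouwer's theorem it has a fixed point $b$, and $p=p(b)$ is as required.
\end{proof}

The following result of B\'ar\'any, Hochman, and Rapaport \cite[Theorem 1.2]{BHR} converts these measures into a bound for the Hausdorff dimension.

\begin{theorem}\label{thm:BHR}
Suppose that an affine IFS on $\R^2$ satisfies the SOSC, its matrices are strongly irreducible, and the group generated by its normalized matrices is not relatively compact. If $\mu$ is the Bernoulli measure of a positive probability vector, then the local dimension of $\pi_*\mu$ equals $\diml(\mu)$ almost everywhere.
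\end{theorem}

\begin{theorem}\label{thm:interior}
If $\alpha\in(LK)^o$, then $\htop(E(\alpha))=R_0(\alpha)$ and
\begin{align*}
  \dimh(\pi E(\alpha))=D(\alpha)&=\sup\{\diml(\mu):\mu\in\MM_\sigma(\Sigma),\ Lz(\mu)=\alpha\}\\
  &=\sup\{\diml(\mu):\mu\in\EE_\sigma(\Sigma),\ Lz(\mu)=\alpha\}.
\end{align*}
\end{theorem}

\begin{proof}
Let $p$ be a positive vector on $\Sigma_n$ with $Lz(\nu_p)=\alpha$. By the theorems of Birkhoff and Kingman, $\nu_p(E(\alpha))=1$, and hence also $p^\N(E(\alpha))=1$. Bowen's inequality gives $\htop(E(\alpha))\ge h(\nu_p)$. Theorem~\ref{thm:BHR} for the iterated system gives $\dimh(\pi E(\alpha))\ge\diml(\nu_p)$, since multiplying the entropy and the exponents by $n$ does not change the Lyapunov dimension. Both suprema are at least $\diml(\nu_p)$ as well.

By Proposition~\ref{prop:exact}, these points $z(\nu_p)$ are dense in $K_\alpha$. So $\htop(E(\alpha))\ge R_0(\alpha)$, and the dimension and both suprema are at least $D(\alpha)$. The reverse inequalities follow from Proposition~\ref{prop:upper} and the definition of $D(\alpha)$.
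\end{proof}

\section{Boundaries}\label{sec:boundary}

It remains to identify $LK$ with the set of attained values, to treat the diagonal, and to study continuity. The next proposition settles the first two tasks.

\begin{proposition}\label{prop:concat}
If $(h,x,y)\in K$, then $E_\chi(x)\cap E_\Phi(y)$ is non-empty and its image under $\pi$ has Hausdorff dimension at least $h/x_2$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:approx}, applied to the vectors $\mu|_n$, the point $(h,x,y)$ is a limit of points $z(\nu)$ with $\nu$ ergodic. Take the typical words of length $n$ given by the Birkhoff, Kingman, and Shannon--McMillan--Breiman theorems, moving along this sequence of measures slowly enough as $n$ grows. We obtain non-empty sets $W_n\subset\Sigma_n$ such that
$$
  \log\#W_n\ge hn-o(n)\qquad\text{and}\qquad\max_{\iii\in W_n}|F(\iii)-n(x,y)|=o(n).
$$
Take $k$ and $\kappa$ from Lemma~\ref{lem:key} for $\eps=\frac12$, and fix a unit row vector $u$. As $U$ is open and meets $X$, there is $\aaa\in\Sigma_*$ with $f_\aaa(X)\subset U$.

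Choose $\iii_n\in W_n$ uniformly and independently for $n\ge1$. Starting from the empty word $\omega_0$, put $\omega_n=\omega_{n-1}\kkk_n\aaa$, where $\kkk_n$ is the lexicographically first of the possible values of $\iii_n^*$ that satisfies
$$
  |uA_{\omega_{n-1}}A_{\kkk_n}|\ge\kappa\,|uA_{\omega_{n-1}}|\,\|A_{\iii_n}\|.
$$
Such a value exists by Lemma~\ref{lem:key}. The words $\omega_n$ have non-random lengths $t_n=n^2/2+O(n)$ and converge to some $\omega\in\Sigma$. By construction,
$$
  \sum_{r=1}^n\lambda_1(\iii_r)\le\lambda_1(\omega_n)\le-\log|uA_{\omega_n}|\le\sum_{r=1}^n\lambda_1(\iii_r)+O(n).
$$
Together with the additivity of $\lambda_1+\lambda_2$ and \eqref{eq:variation}, this gives $F(\omega_n)/t_n\to(x,y)$. Since $t_{n+1}/t_n\to1$, every outcome $\omega$ belongs to $E_\chi(x)\cap E_\Phi(y)$.

Let $\tau$ be the law of $\omega$. A word $\kkk_r$ arises from at most $k$ words $\iii_r$, so
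$$
  \tau([\omega_n])\le\prod_{r=1}^n\frac{k}{\#W_r}\le e^{-ht_n+o(t_n)}.
$$
Write $\omega_n=\jjj\aaa$ and $\rho_n=\dist(f_\aaa(X),\R^2\setminus U)\,e^{-\lambda_2(\jjj)}$. Since $\pi\omega\in f_\jjj(f_\aaa(X))$, the open ball $B(\pi\omega,\rho_n)$ lies in $f_\jjj(U)$. This open set is disjoint from $f_{\jjj'}(X)\subset\overline{f_{\jjj'}(U)}$ for every other word $\jjj'$ of length $|\jjj|$. Hence
$$
  \pi_*\tau(B(\pi\omega,\rho_n))\le\tau([\jjj])=\tau([\omega_n])\le e^{-ht_n+o(t_n)},
$$
while $\rho_n=e^{-x_2t_n+o(t_n)}$. Using $t_{n+1}/t_n\to1$ again, we see that the lower local dimension of $\pi_*\tau$ at $\pi\omega$ is at least $h/x_2$. The mass distribution principle finishes the proof.
\end{proof}

\begin{lemma}\label{lem:D}
The function $D$ is upper semicontinuous on $LK$, and
\begin{equation}\label{eq:limit}
  D(\alpha)=\lim_{\eps\downarrow0}\sup\{\diml(\mu):\mu\in\MM_\sigma(\Sigma),\ |Lz(\mu)-\alpha|\le\eps\}
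\end{equation}
for all $\alpha\in LK$. If $\alpha\in Q\subset LK$ and, for every $0<t<1$, the set $(1-t)\alpha+tQ$ contains a neighborhood of $\alpha$ in $Q$, then $D|_Q$ is continuous at $\alpha$.
\end{lemma}

\begin{proof}
Upper semicontinuity holds because $K$ is compact and $\diml$ is continuous. As $\diml(\mu)\le D(Lz(\mu))$, it implies that the limit in \eqref{eq:limit} is at most $D(\alpha)$. The limit is at least $D(\alpha)$ because the points $z(\mu)$ are dense in $K$.

Choose $z\in K_\alpha$ with $\diml(z)=D(\alpha)$. Every point of $(1-t)\alpha+tQ$ is the image under $L$ of a point of $(1-t)z+tK\subset K$, which is within $t\diam(K)$ of $z$. Letting $t\downarrow0$ shows that $D|_Q$ is lower semicontinuous at $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:birkhoff} and \ref{thm:lyapunov}]
If $\iii\in E(\alpha)$, then \eqref{eq:nearK}, applied to the point masses at $\iii|_n$, shows that $\alpha\in LK$. Conversely, $E(\alpha)\ne\emptyset$ for every $\alpha\in LK$ by Proposition~\ref{prop:concat}. So $\PP(\Phi)$, respectively $\PP(\chi)$, is the compact convex set $LK$.

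In its interior, Theorem~\ref{thm:interior} and Lemma~\ref{lem:duality} give the first three formulas of each theorem, and Lemma~\ref{lem:D} with $Q=LK$ gives continuity. This proves Theorem~\ref{thm:birkhoff}.

In the setting of Theorem~\ref{thm:lyapunov}, we have $x=\alpha$ on $K_\alpha$. Therefore
$$
  D(\alpha)=\min\biggl\{\frac{R_0(\alpha)}{\alpha_1},1+\frac{R_0(\alpha)-\alpha_1}{\alpha_2}\biggr\},
$$
and the fourth formula follows from Theorem~\ref{thm:interior}. If $\alpha\in\Delta$, then $D(\alpha)=R_0(\alpha)/\alpha_2$, so Propositions \ref{prop:upper} and \ref{prop:concat} give $\dimh(\pi E_\chi(\alpha))=D(\alpha)$. By \eqref{eq:limit}, this is the formula on $\Delta$.

The spectrum thus agrees with $D$ on $\PP(\chi)^o\cup\Delta$. By Lemma~\ref{lem:D}, it is upper semicontinuous and, taking $Q=\Delta$, continuous along $\Delta$. Finally, suppose that $\PP(\chi)\ne\Delta$ and that $\alpha\in\Delta$ is not an endpoint. By convexity, $\PP(\chi)$ coincides near $\alpha$ with the half-plane $\{x:x_1\le x_2\}$. So Lemma~\ref{lem:D} applies with $Q=\PP(\chi)$ and gives continuity at $\alpha$.
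\end{proof}

We finish with the example, which plays no role in the proofs above.

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let
$$
  T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad A_1=\tfrac1{10}I,\qquad A_2=\tfrac1{10}T,\qquad A_3=\tfrac1{20}T^\top,
$$
and $v_i=((i-2)/2,0)$. Since $\|A_i\|<\frac15$, the SOSC holds with the open unit disc. The powers of $T$ are unbounded. The only line with a finite $T$-orbit is the horizontal axis, which $T^\top$ moves. Hence our assumptions hold.

On the plane of exponents, we use the affine coordinates $(\theta,\gamma)$ given by
$$
  \tfrac12(\alpha_1+\alpha_2)=\log10+\theta\log2,\qquad\tfrac12(\alpha_2-\alpha_1)=\gamma.
$$
Thus $\theta$ is the frequency of the letter $3$, and $\gamma$ is the growth rate of the normalized products. The point $\alpha^0$ with coordinates $(0,0)$ is an endpoint of $\Delta$. Its level set contains $\{1,2\}^\N$, whose projection is a self-similar Cantor set on the horizontal axis, so
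$$
  \dimh(\pi E_\chi(\alpha^0))\ge\log2/\log10.
$$
For $r\ge1$, let $\alpha^r$ be the pair of exponents of the periodic sequence $(2^r3)^\infty$. The matrix $T^rT^\top=\bigl(\begin{smallmatrix}r+1&r\\1&1\end{smallmatrix}\bigr)$ has spectral radius between $r+1$ and $r+2$. So the coordinates of $\alpha^r$ satisfy
\begin{equation}\label{eq:periodic}
  \theta_r=\tfrac1{r+1},\qquad\theta_r\log(r+1)\le\gamma_r\le\theta_r\log(r+2),
\end{equation}
and $\alpha^r\to\alpha^0$. We claim that $D(\alpha^r)\to0$.

If a word of length $n$ has $n_2$ twos and $n_3$ threes, then its normalized product is $(T^{b_1}T^\top)\cdots(T^{b_{n_3}}T^\top)T^{b_0}$ with $b_j\ge0$ and $\sum_jb_j=n_2$. The $\ell^1$ operator norm of this product is at most $(n+1)\prod_{j=1}^{n_3}(b_j+2)$. By concavity, $\log(b+2)\le\log(r+1)+(b-r+1)/(r+1)$. Summing over $j$ and integrating, we see that the coordinates of $\chi(\mu)$ satisfy
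$$
  \theta=\mu([3]),\qquad\gamma\le\theta\log(r+1)+\frac{\mu([2])-(r-1)\theta}{r+1}
$$
for every $\mu\in\MM_\sigma(\Sigma)$. In view of \eqref{eq:periodic}, this forces $\liminf\mu([2])\ge(r-1)/(r+1)$ as $\chi(\mu)\to\alpha^r$. Since $h(\mu)\le H(\mu|_1)$, which tends to zero as $\mu([2])\to1$, the claim follows from \eqref{eq:limit}.

The convex set $\PP(\chi)$ contains $\alpha^0$, $\alpha^1$, and the exponents of $3^\infty$, which are not collinear. It is therefore the closure of its interior. By upper semicontinuity, there are $\tilde\alpha^r\in\PP(\chi)^o$ with $|\tilde\alpha^r-\alpha^r|\le1/r$ and $D(\tilde\alpha^r)\le D(\alpha^r)+1/r$. Then $\tilde\alpha^r\to\alpha^0$, but $\dimh(\pi E_\chi(\tilde\alpha^r))=D(\tilde\alpha^r)\to0$.
\end{proof}

\end{document}
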